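\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\bc}{\mathcal{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hnm}{\mathbb{H}^{(k)}(n,m)}
\newcommand{\Rnd}{\mathbb{R}^{(k)}(n,d)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Embedding Theorem for Random Regular
Hypergraphs\thanks{MSC2020 codes: 05C65, 05C80, 05C45.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudek, Frieze, Ruci\'nski and \v{S}ileikis proved that, for $k\ge3$ and
$C\log n\le d=o(n^{1/2})$, the random $d$-regular $k$-graph on $n$ vertices
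can be coupled with a uniform random $k$-graph having a constant fraction of
its number of edges, so that it contains the latter with probability tending
to one. We give a short, self-contained proof, valid for $k\ge2$ and
$C\log n\le d\le n/C$. It consists of one double count and one round of
rejection sampling. With a larger switching, the same argument also yields
the later and stronger embedding theorem of these authors, with a smaller
error term.
\end{abstract}

\section{Introduction}

Fix an integer $k\ge2$. A \emph{$k$-set} is a $k$-element subset of
$[n]=\{1,\dots,n\}$, and a \emph{$k$-graph} is a collection of $k$-sets,
called its \emph{edges}. We write $\deg_G(v)$ for the number of edges of $G$
containing the vertex $v$, and $\Delta(G)$ for the largest of these degrees.
If all of them equal $d$, then $G$ is \emph{$d$-regular}. We always suppose
that $k$ divides $nd$, and put
\[
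  M:=nd/k,\qquad N:=\binom nk .
\]
Let $\Rnd$ be a uniformly random $d$-regular $k$-graph, so that it has $M$
edges, and let $\Hnm$ be a uniformly random $k$-graph with $m$ edges. Both
$d$ and $m$ depend on $n$, and an event holds \emph{a.a.s.} if its probability
tends to $1$ as $n\to\infty$. Logarithms are natural, and constants in
$O(\cdot)$ depend only on $k$.

Our aim is a simple proof of the following statement.

\begin{theorem}\label{thm:main}
Let $k\ge2$, $C=8k^2$ and $c=3^{-k}/50$. If $C\log n\le d\le n/C$ and
$m=\lfloor cM\rfloor$, then $\Hnm$ and $\Rnd$ can be coupled so that
\[
  \Hnm\subset\Rnd\qquad\text{a.a.s.}
\]
\end{theorem}

This contains the main theorem of Dudek, Frieze, Ruci\'nski and
\v{S}ileikis~\cite[Theorem~1]{DFRS15}, which is the case $k\ge3$,
$d=o(n^{1/2})$, with unspecified constants. Their proof embeds $\Hnm$ in a
random regular multigraph, removes the loops in two stages, and shows that
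the outcome is almost uniform. In~\cite{DFRS17} they proved a stronger
theorem by revealing $\Rnd$ one edge at a time. To control the next edge,
they establish three switching estimates (for edge probabilities, degrees of
pairs, and common degrees), and then compare two configuration models by a
fourth switching.

Our proof runs as follows. In Section~\ref{sec:prelim} we sample edges of
$\Rnd$ with replacement. As long as no vertex has had more than half of its
edges sampled, every $k$-set has probability $\Omega(n^{-k})$ of coming next.
In Section~\ref{sec:embed} we discard some samples so as to make these
probabilities equal, which leaves independent uniform $k$-sets. The lower
bound is proved in Section~\ref{sec:insert} by counting the ways to insert a
prescribed edge into a regular $k$-graph. This count uses nothing but vertex
degrees, so there are no atypical regular $k$-graphs to exclude. We need no
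multigraphs and no codegree estimates, and the only outside tools are the
inequalities of Markov and Chebyshev.

Several ingredients come from earlier work. Revealing the edges in random
order, and bounding the law of the next edge from below, is the strategy
of~\cite{DFRS17}. A related rejection procedure for graphs is due to Gao,
Isaev and McKay~\cite{GIM}. The switching method goes back to
McKay~\cite{M81}, and the particular switching of Section~\ref{sec:insert}
was used by Espuny D\'iaz, Joos, K\"uhn and Osthus~\cite[Lemma~2.2]{EJKO}.
They combine it with an upper bound from a second switching to obtain sharp
edge probabilities, conditioned on a subgraph of maximum degree $o(d)$. For
graphs, estimates of this kind that allow larger subgraphs appear
in~\cite{GO,LMT}. The point of this note is that a crude count for this one
switching is all that Theorem~\ref{thm:main} requires.

The method is not limited to small $c$ or to $d\le n/C$. In
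Section~\ref{sec:sharp}, which is not needed for Theorem~\ref{thm:main}, we
change the switching and obtain the following.

\begin{theorem}\label{thm:sharp}
For each $k\ge2$ there is a constant $C'$ with the following property. If
$\gamma=\gamma(n)$ satisfies
\[
  C'\left(\sqrt{\frac{\log n}{d}}+\frac d{n^{k-1}}+\frac1n\right)\le\gamma<1
\]
and $m=\lfloor(1-\gamma)M\rfloor$, then there is a coupling in which
$\Hnm\subset\Rnd$ a.a.s.
\end{theorem}

\noindent This implies the main theorem of~\cite{DFRS17}, which has
$((\log n)/d+d/n^{k-1})^{1/3}$ in place of our first two terms.

The motivation in~\cite{DFRS15} was hamiltonicity. A \emph{loose Hamilton
cycle} is a cover of $[n]$ by edges that are intervals in some cyclic order,
with successive edges sharing exactly one vertex. Suppose that $k-1$ divides
$n$. By~\cite{F,DF,DFLS}, $\Hnm$ a.a.s.\ has such a cycle if $k=3$ and
$m/(n\log n)$ exceeds a large constant, or if $k\ge4$ and
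$m/(n\log n)\to\infty$. Thus Theorem~\ref{thm:main} recovers the application
given in~\cite{DFRS15}.

\begin{corollary}\label{cor:ham}
Let $(k-1)\mid n$ and $d\le n/(8k^2)$. If $k=3$ and $d/\log n$ exceeds a large
constant, or if $k\ge4$ and $d/\log n\to\infty$, then $\Rnd$ a.a.s.\ has a
loose Hamilton cycle.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

Write $\R=\Rnd$. An \emph{extension} of a $k$-graph $G$ is a $d$-regular
$k$-graph $H\supset G$. The edges of $H\setminus G$ are called \emph{free}.
If $G$ has an extension and $e$ is a $k$-set, let
\[
  q(e\mid G):=\Prob(e\in\R\mid G\subset\R)
\]
be the proportion of extensions of $G$ that contain $e$.

Given $\R$, let $Y_1,Y_2,\dots$ be independent, uniformly random edges of
$\R$, and let $G_t:=\{Y_1,\dots,Y_t\}$, with repetitions ignored. Given
$\R=H$, a sequence $(y_1,\dots,y_t)$ has probability $M^{-t}$ if all its terms
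lie in $H$, and probability $0$ otherwise. So, given $Y_1,\dots,Y_t$, the
$k$-graph $\R$ is uniform over the extensions of $G_t$. Hence, for every
$k$-set $e$, whether or not it has already been sampled,
\begin{equation}\label{eq:next}
  \pi_t(e):=\Prob(Y_{t+1}=e\mid Y_1,\dots,Y_t)=\frac{q(e\mid G_t)}{M}.
\end{equation}

\section{Embedding $\Hnm$ into $\Rnd$}\label{sec:embed}

Set
\[
  p:=\frac{k!}{8(3n)^k},
\]
and note that $pM\le pN\le1/2$ and $pN\to3^{-k}/8$. We deduce
Theorem~\ref{thm:main} from the following lemma, which is proved in the next
section.

\begin{lemma}\label{lem:insert}
Let $6k\le d\le n/(8k^2)$. If $G$ has an extension and $\Delta(G)\le d/2$,
then $q(e\mid G)\ge pM$ for every $k$-set $e$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T:=\lfloor M/4\rfloor$. Call a time $t\in\{0,\dots,T-1\}$ \emph{good} if
$\pi_t(e)\ge p$ for all $k$-sets $e$; this depends only on $G_t$. We define
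$X_1,\dots,X_T$, each either a $k$-set or a blank, using fresh randomness at
every step.
\begin{itemize}
\item If $t$ is good, let $X_{t+1}=Y_{t+1}$ with probability
  $p/\pi_t(Y_{t+1})$, and let $X_{t+1}$ be blank otherwise.
\item If $t$ is not good, ignore $Y_{t+1}$. Let $X_{t+1}$ equal each $k$-set
  with probability $p$, and let it be blank with probability $1-pN$.
\end{itemize}
In both cases, given the first $t$ steps, $X_{t+1}$ equals each $k$-set with
probability exactly $p$. So the $X_t$ are independent, and the law of the set
$S$ of their non-blank values is invariant under all permutations of the $N$
$k$-sets. Given its size, $S$ is therefore a uniformly random $k$-graph. Thus
we may generate $\Hnm$ as a uniformly random $m$-element subset of $S$ when
$|S|\ge m$, and independently of everything else when $|S|<m$. It remains to
check that a.a.s.\ $S\subset\R$ and $|S|\ge m$.

If $\Delta(G_T)\le d/2$, then all times are good by \eqref{eq:next} and
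Lemma~\ref{lem:insert}, and so $S\subset\R$. The number $D_v$ of $t\le T$
with $v\in Y_t$ has distribution $\Bi(T,d/M)$, whence
$\E\,2^{D_v}=(1+d/M)^T\le\e^{d/4}$. Since $d\ge32\log n$, Markov's inequality
gives
\[
  \Prob\big(\Delta(G_T)>d/2\big)\le n\,\e^{d/4}2^{-d/2}\le n\,\e^{-d/12}=o(1).
\]

Finally, whatever the earlier values are, $X_t$ is a $k$-set different from
all of them with probability at least $p(N-T)\ge\frac34pN\ge3^{-k}/11$, for
large $n$. So $|S|$ stochastically dominates $\Bi(T,3^{-k}/11)$, whose mean
is $(1+o(1))3^{-k}M/44$. As $m\le3^{-k}M/50$, Chebyshev's inequality shows
that $|S|\ge m$ a.a.s.
\end{proof}

\section{Inserting a prescribed edge}\label{sec:insert}

\begin{proof}[Proof of Lemma~\ref{lem:insert}]
We may assume that $e=\{v_1,\dots,v_k\}\notin G$, as otherwise
$q(e\mid G)=1$. Let $\ac$ be the family of extensions of $G$ without the edge
$e$, and $\bc$ the family of those with it.

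Fix $H\in\ac$. Each vertex lies in at least $d/2$ free edges, so there are at
least $M/2$ free edges in all. Choose distinct free edges $e_1,\dots,e_k$
with $v_i\in e_i$; they may intersect in any way. There are at least
$(d/2-k)^k\ge(d/3)^k$ choices.

Call a vertex $u$ \emph{blocked} if, for some $i$, either $u\in e_i$ or
$(e_i\setminus\{v_i\})\cup\{u\}\in H$. The non-empty set
$e_i\setminus\{v_i\}$ lies in at most $d$ edges of $H$, so at most
$k(k+d)\le2kd$ vertices are blocked. They meet at most $2kd^2\le M/4$ edges.
Choose a free edge $f$ with no blocked vertex, together with an ordering
$u_1,\dots,u_k$ of its vertices. There are at least $k!\,M/4$ choices.

Now exchange $u_i$ with $v_i$ for every $i$. That is, replace
$f,e_1,\dots,e_k$ by $e,e_1',\dots,e_k'$, where
\[
  e_i':=(e_i\setminus\{v_i\})\cup\{u_i\}.
\]
Since $H\in\ac$ and no $u_i$ is blocked, the new edges are $k$-sets outside
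$H$. They are distinct, because their intersections with $f$ are
$\emptyset,\{u_1\},\dots,\{u_k\}$. No degree has changed and no edge of $G$
has been removed, so the result is some $H'\in\bc$.

Given $H'$, the $k$ pairs $(u_i,e_i')$ determine $H$ and all the choices
made. Each pair consists of a vertex and an edge of $H'$ containing it, so it
takes one of $nd$ values. Therefore
\[
  |\ac|\cdot(d/3)^k\cdot k!\,M/4\le|\bc|\cdot(nd)^k,
\]
that is, $2pM|\ac|\le|\bc|$. Adding the trivial inequality
$2pM|\bc|\le|\bc|$, we get $q(e\mid G)=|\bc|/(|\ac|+|\bc|)\ge pM$.
\end{proof}

\noindent The proof of Theorem~\ref{thm:main} is now complete.

\section{Embedding almost all edges}\label{sec:sharp}

When $d$ is of order $n$ or larger, every vertex may be blocked. To prove
Theorem~\ref{thm:sharp} we therefore use a switching in which every new edge
other than $e$ has at least $k-1$ independently chosen vertices. It is built
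from the exchange of rows and columns of a matrix, which serves for upper
bounds in~\cite{DFRS17,EJKO}. Put
\[
  \beta:=\frac1n+\frac d{n^{k-1}}.
\]

\begin{lemma}\label{lem:sharp}
There is a constant $K=K(k)$ such that the following holds. Let $0<r\le d$
and $k/r\le\alpha\le1/3$. If $G$ has an extension and
$|d-\deg_G(v)-r|\le\alpha r$ for all $v$, then for every $k$-set $e$
\[
  q(e\mid G)\ge\big(1-K(\alpha+\beta)\big)\frac{(k-1)!\,r}{n^{k-1}}.
\]
\end{lemma}

\begin{proof}
The right-hand side is at most $1$, because $r\le\binom{n-1}{k-1}$, so we may
assume that $e=\{v_1,\dots,v_k\}\notin G$. By taking $K$ large we may also
assume that $\alpha+\beta$ is small. Define $\ac$ and $\bc$ as before. Every
extension has the same number $w=k!\,(M-|G|)$ of \emph{ordered} free edges.
Summing degrees gives
\[
  (1-\alpha)(k-1)!\,rn\le w\le(1+\alpha)(k-1)!\,rn .
\]

Fix $H\in\ac$. Choose $k\times k$ matrices $A_1,\dots,A_k$ whose rows are
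ordered free edges of $H$, so that the top row of $A_i$ starts with $v_i$ and
the $k$ top rows come from distinct edges. Call the other $k^2-k$ rows
\emph{lower}. Regroup the $k^3$ entries into the following $k^2$ \emph{new
tuples}:
\begin{itemize}
\item the columns $2,\dots,k$ of each $A_i$, read downwards;
\item the tuples $(A_1(j,1),\dots,A_k(j,1))$ for $j=1,\dots,k$.
\end{itemize}
The tuple with $j=1$ is $e$. Every other new tuple takes its entries from $k$
different rows, of which the last $k-1$ are lower.

The top rows can be chosen in at least $((1-2\alpha)(k-1)!\,r)^k$ ways. Fix
them, and pick the lower rows independently and uniformly from the $w$
possibilities. An entry of a lower row equals any given vertex with
probability at most $(1+\alpha)(k-1)!\,r/w\le2/n$. Hence, with probability
$1-O(1/n)$,
\begin{itemize}
\item[(i)] each lower row is disjoint from all other rows of $A_1,\dots,A_k$.
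\end{itemize}
Conditioned on its first entry, a new tuple other than $e$ forms an edge of
$H$ with probability at most $(k-1)!\,d\,(2/n)^{k-1}$. Hence, with
probability $1-O(d/n^{k-1})$,
\begin{itemize}
\item[(ii)] no new tuple forms an edge of $H$.
\end{itemize}

Suppose that (i) and (ii) hold. By (i), the rows are $k^2$ distinct edges,
and each new tuple other than $e$ has at least $k-1$ entries that occur
nowhere else. So the new tuples form $k^2$ distinct $k$-sets, and by (ii)
replacing the rows by them gives some $H'\in\bc$. Given $H'$, the matrices
and $H$ are determined by the $k^2-1$ new tuples other than $e$, which are
ordered free edges of $H'$. Thus
\[
  |\ac|\,\big(1-O(\alpha+\beta)\big)\big((k-1)!\,r\big)^k\,w^{k^2-k}
  \le|\bc|\,w^{k^2-1}.
\]
By the upper bound on $w$, this gives $|\bc|\ge x|\ac|$ for some
\[
  x=\big(1-O(\alpha+\beta)\big)\frac{(k-1)!\,r}{n^{k-1}}=O(\beta).
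\]
The lemma follows, since $q(e\mid G)\ge x/(1+x)\ge x(1-x)$.
\end{proof}

We also use the Chernoff bound for empty bins, a consequence of negative
association (see Dubhashi and Ranjan~\cite{DR}). If balls are thrown
independently and uniformly into bins, and $W$ counts the empty bins in a
fixed set of bins, then
\begin{equation}\label{eq:bins}
  \Prob\big(|W-\E W|>\alpha\,\E W\big)\le2\exp(-\alpha^2\,\E W/3),
  \qquad0<\alpha\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $C'$ large in terms of $k$, and put
\[
  \delta:=\sqrt{3(k+3)(\log n)/d},\qquad\tau_t:=(1-1/M)^t,\qquad
  \alpha_t:=\delta/\sqrt{\tau_t}.
\]
Then $\delta+\beta=O(\gamma/C')$. Let $T$ be the least integer with
$\tau_T\le\gamma/4$. Since $\gamma\ge4/n$, we have
$T\le\lceil M\log n\rceil\le n^{k+1}$. For $t<T$ we have
$\alpha_t\le2\delta/\sqrt\gamma=O(1/C')$, so $\alpha_t\le1/3$ and
\[
  p_t:=\big(1-K(\alpha_t+\beta)\big)\frac{k!\,\tau_t}{n^k}\in(0,1/N].
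\]
Also $\alpha_t\tau_td\ge\alpha_t^2\tau_td=3(k+3)\log n\ge k$.

Given $\R$, regard its edges as bins and $Y_1,\dots,Y_t$ as balls. Then
$d-\deg_{G_t}(v)$ counts the empty bins among the $d$ edges at $v$, and its
mean is $\tau_td$. By \eqref{eq:bins}, with probability at least
$1-2nTn^{-k-3}=1-o(1)$, Lemma~\ref{lem:sharp} applies to every $G_t$, $t<T$,
with $r=\tau_td$ and $\alpha=\alpha_t$. In that case \eqref{eq:next} gives
$\pi_t(e)\ge p_t$ for all $t<T$ and all $e$.

Define $X_1,\dots,X_T$, $S$ and $\Hnm$ as in Section~\ref{sec:embed}, using
$p_t$ in place of $p$ at time $t$. As before, the $X_t$ are independent and
$S$ is uniform given its size. We have just shown that a.a.s.\ all times are
good, so $S\subset\R$ a.a.s.

While fewer than $m$ different $k$-sets have appeared, $X_{t+1}$ is a new one
with conditional probability at least
\[
  p_t(N-M)=\big(1-O(\alpha_t+\beta)\big)\tau_t .
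\]
Hence $\Prob(|S|<m)\le\Prob(Z<m)$, where $Z$ is a sum of independent
indicators with means $p_t(N-M)$, $0\le t<T$. Summing geometric series,
\[
  \sum_{t<T}\tau_t=(1-\tau_T)M,\qquad
  \sum_{t<T}\alpha_t\tau_t\le\frac{\delta}{1-\sqrt{1-1/M}}\le2\delta M.
\]
Therefore $\E Z\ge(1-\gamma/4-O(\delta+\beta))M\ge(1-\gamma/2)M$, while
$\Var Z\le\E Z\le M$. By Chebyshev's inequality,
\[
  \Prob(Z<m)\le\frac4{\gamma^2M}\le\frac{4k}{n\log n}=o(1).\qedhere
\]
\end{proof}

\section{Concluding Remarks}

\begin{remark}
In the proof of Theorem~\ref{thm:main}, the logarithm in the lower bound on
$d$ serves only for the union bound on $\Delta(G_T)$. It cannot be avoided:
as observed in~\cite{DFRS15}, for $d=o(\log n)$ the maximum degree of $\Hnm$
a.a.s.\ exceeds $d$. Loose hamiltonicity for constant $d$ was settled by
other means by Altman, Greenhill, Isaev and Ramadurai~\cite{AGIR}.
\end{remark}

\begin{remark}
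For graphs, embeddings of this type originate with Kim and Vu~\cite{KV}.
Their sandwich conjecture, which also asks for the reverse containment and
includes degrees linear in $n$, was proved by Behague, Il'kovi\v{c} and
Montgomery~\cite{BIM}. Our argument does not address the reverse containment,
and it gives $m\sim M$ only when $d=o(n^{k-1})$.
\end{remark}

\end{document}
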